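\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fa}{\mathfrak a}

\title{Multiplicity of relative equilibrium states for singular value potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi:X\to Y$ be a factor code on a shift of finite type and let $\nu$ be any ergodic measure on $Y$. Attach a $d\times d$ matrix to each symbol of $X$, and maximize over the lifts of $\nu$ the entropy plus a sum of Lyapunov exponents with weights $\alpha_1\ge\dots\ge\alpha_d\ge0$. We prove that a finite maximum is attained by only finitely many ergodic lifts. For invertible matrices, their class multiplicities add up to at most the class degree of $\nu$ times the number of rearrangements of $\alpha$, and this bound is attained. When $Y$ is a point, this determines the largest possible number of ergodic equilibrium states of Falconer's singular value function in every dimension. It also extends the finiteness theorem of Bochi and Morris for that function to non-invertible matrices.
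\end{abstract}

\maketitle

\section{Introduction}

A regular potential on an irreducible shift of finite type (SFT) has exactly one equilibrium state. There are two well studied ways of losing this uniqueness. One can prescribe the image of the measure under a factor code, or one can replace the potential by the singular values of a product of matrices. For a simple example of the second, attach the matrices $\operatorname{diag}(2,1)$ and $\operatorname{diag}(1,2)$ to the symbols of the full two shift. The sum of the entropy and the top Lyapunov exponent is then maximized by the two Bernoulli measures $(\frac23,\frac13)$ and $(\frac13,\frac23)$.

In the first setting, Petersen, Quas and Shin \cite{PQS} proved that an arbitrary ergodic measure $\nu$ has finitely many ergodic lifts of maximal entropy. Allahbakhshi and Quas \cite{AQ} bounded their number by the class degree $c_{\pi,\nu}$, and Allahbakhshi, Antonioli and Yoo \cite{AAY} extended the bound to potentials of summable variation. Yoo \cite{Yoo} explained the bound by joining together lifts from all the transition classes, which gives each ergodic lift $\mu$ a class multiplicity $m_\pi(\mu)$. See \cite{BP} for a survey of the earlier work. Subadditive potentials on $Y$ have been used to select the measure $\nu$, as in \cite{Ya}, but for us $\nu$ is prescribed.

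In the second setting the main example is Falconer's singular value function $\varphi^s$, whose equilibrium states are the natural candidates for measures of maximal dimension on self-affine sets \cite{Ka}. Feng and K\"aenm\"aki \cite{FK} treated the norm potential, and K\"aenm\"aki and Morris \cite{KM} treated invertible matrices in dimension three. Bochi and Morris \cite{BM} proved finiteness for invertible matrices in every dimension $d$, with the bound $\binom d{\lfloor s\rfloor}\binom d{\lceil s\rceil}$ for non-integer $s$. The known examples have $(d-\lfloor s\rfloor)\binom d{\lfloor s\rfloor}$ ergodic equilibrium states. As far as we know, the following questions have remained open.
\begin{enumerate}
\item[(A)] Does finiteness survive when both settings are combined, over every ergodic $\nu$?
\item[(B)] What is the optimal bound, even in the absence of a factor code?
\item[(C)] Does finiteness hold for non-invertible matrices?
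\end{enumerate}
We answer (A) and (C) affirmatively, and we answer (B) for invertible matrices.

Let $X$ be the edge shift of a finite graph with $q$ vertices, and let $\pi:X\to Y$ be a 1-block factor code. Attach a complex $d\times d$ matrix $M_e$ to each edge, and write $M_w=M_{e_1}\cdots M_{e_n}$ for a path $w=e_1\cdots e_n$. Any factor code on an SFT, together with any locally constant matrix function, can be recoded into this form. Fix $\alpha_1\ge\dots\ge\alpha_d\ge0$, and let $r\ge1$ be the number of positive $\alpha_i$. With $\sigma_1\ge\dots\ge\sigma_d$ the singular values and $0^0=1$, put
\[
\varphi^\alpha(M)=\prod_{i=1}^d\sigma_i(M)^{\alpha_i},\qquad
\chi_\alpha(\mu)=\lim_{n\to\infty}\frac1n\int\log\varphi^\alpha(M_{x_{[0,n)}})\,d\mu(x).
\]
Let $f:X\to\mathbb R$ be continuous with the Bowen property: $|S_nf(x)-S_nf(x')|$ is bounded uniformly over all $n$ and all $x,x'$ that agree on $[0,n)$. Given an ergodic $\nu$ on $Y$, let
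\[
P=\sup_{\pi\mu=\nu}\Big(h(\mu)-h(\nu)+\int f\,d\mu+\chi_\alpha(\mu)\Big),
\]
where $\mu$ runs over invariant measures. A measure attaining the supremum is a \emph{relative equilibrium state} over $\nu$. Finally, let $N(\alpha)$ be the number of distinct rearrangements of $(\alpha_1,\dots,\alpha_d)$.

\begin{theorem}\label{main}
Let $\nu$ be any ergodic measure on $Y$.
\begin{enumerate}
\item If all $M_e$ are invertible, then
\[
\sum_\mu m_\pi(\mu)\le c_{\pi,\nu}\,N(\alpha),
\]
where $\mu$ runs over the ergodic relative equilibrium states over $\nu$. In particular, there are at most $c_{\pi,\nu}N(\alpha)$ of them. This number is attained for every $d$, every $\alpha$ and every value of the class degree.
\item For arbitrary matrices with $P>-\infty$, there are at most $2^{d-r}q\,N(\alpha)$ ergodic relative equilibrium states over $\nu$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{support}
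If $X$ is irreducible, $\nu$ has full support and all $M_e$ are invertible, then every relative equilibrium state over $\nu$ has full support.
\end{theorem}

For $d=1$ we recover the class degree bound of \cite{AQ,AAY}. Theorem~\ref{support} is known for maximal relative entropy \cite{Yoo11}, and for full shifts without a factor code \cite{BM}. The function $\varphi^s$ corresponds to $\alpha=(1,\dots,1,s-\lfloor s\rfloor,0,\dots,0)$. Taking $Y$ to be a point gives the following.

\begin{corollary}\label{falconer}
Let $0<s<d$ be a non-integer. Over all finite tuples of invertible $d\times d$ matrices, the largest number of ergodic equilibrium states of $\varphi^s$ on the full shift is exactly
\[
(d-\lfloor s\rfloor)\binom d{\lfloor s\rfloor}.
\]
For arbitrary matrices with finite pressure, the number is at most $2^{d-\lceil s\rceil}$ times this.
\end{corollary}

The method of \cite{BM} uses the Zariski closure of the semigroup generated by the matrices. Over a prescribed $\nu$ there is no such semigroup, since the products available at a given time depend on $y$. We instead enlarge $(Y,\nu)$ by a joining that marks one reference point in each class. We then enlarge it further, until the matrices of the detours from a reference point lie in an algebraic group that no further enlargement can shrink. On this group $\varphi^\alpha$ is controlled by at most $N(\alpha)$ simpler potentials. Two equilibrium states with the same reference point and the same potential can be crossed with each other to gain pressure, which is impossible.

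Several ingredients are borrowed. The marking of classes is Yoo's class degree joining, and the crossing argument goes back to \cite{PQS,AAY}. The minimal group is modelled on Zimmer's algebraic hull \cite{Zi}. The estimate for products in Lemma~\ref{reductive} is of the kind found in \cite{AMS,Be}, and reductive groups were applied to singular value equilibrium states in \cite{BM,MS}.

We do not expect the factor $2^{d-r}$ to be necessary. For the norm potential on a full shift with no factor code, \cite{FK} shows that it is not. We also make no claim about matrix functions that are not locally constant.

\section{Background}

We assume that every edge lies on a bi-infinite path, and we write $\mathcal E$ for the set of edges. We do not assume that $X$ is irreducible. Matrices act on row vectors. With $\alpha_{d+1}=0$ we have
\begin{equation}\label{wedge}
\varphi^\alpha(M)=\prod_{j=1}^d\|\wedge^jM\|^{\alpha_j-\alpha_{j+1}},
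\end{equation}
so $\varphi^\alpha$ is continuous and submultiplicative. The functional defining $P$ is therefore affine and upper semi-continuous. If $P>-\infty$, then relative equilibrium states exist, and almost all their ergodic components are relative equilibrium states.

Two points $x,x'\in\pi^{-1}(y)$ are in the same \emph{transition class} if, for every $n$, some point of $\pi^{-1}(y)$ agrees with $x$ up to time $n$ and with $x'$ from some later time on, and the same holds with $x$ and $x'$ exchanged. We will use the following facts.

\begin{theorem}[\cite{AQ,Yoo}]\label{classes}
Let $\nu$ be ergodic. There is a finite $c=c_{\pi,\nu}$ such that $\nu$-a.e.\ $y$ has exactly $c$ transition classes over it. Moreover:
\begin{enumerate}
\item There is an ergodic measure on $X^c$, called a class degree joining, under which the $c$ coordinates have a common image $y$ of law $\nu$ and lie in distinct transition classes.
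\item If $\mu$ is an ergodic lift of $\nu$ with disintegration $\{\mu_y\}$, then for a.e.\ $y$ the measure $\mu_y$ charges exactly $m_\pi(\mu)$ transition classes.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{AHJ}]\label{ahj}
If $X$ is irreducible and $y$ has a dense forward orbit, then every transition class over $y$ contains a point with a dense forward orbit.
\end{theorem}

For a path $w$ of length $n$, put
\[
\Phi(w)=\varphi^\alpha(M_w)\exp\Big(\sup_{x\in[w]}S_nf(x)\Big),\qquad
Z_n(y)=\sum_{\pi(w)=y_{[0,n)}}\Phi(w).
\]
We need one half of the variational principle. The argument is standard; compare \cite{LW,CFH}.

\begin{lemma}\label{vp}
For $\nu$-a.e.\ $y$, the limit of $\frac1n\log Z_n(y)$ exists and is at most $P$.
\end{lemma}

\begin{proof}
By Kingman's theorem the limit is a constant $P'=\inf_n\frac1n\int\log Z_n\,d\nu$. Suppose $P'>-\infty$. For a distribution $\eta$ on paths of a fixed length, put $F(\eta)=H(\eta)+\int\log\Phi\,d\eta$.

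Let $\eta_n$ be obtained by choosing $y$ according to $\nu$ and then a path $w$ over $y_{[0,n)}$ with probability $\Phi(w)/Z_n(y)$. Then $F(\eta_n)\ge n(P'+h(\nu))$. Let $\eta_{n,j}$ be the average of the $n-j+1$ marginals of $\eta_n$ of length $j$. Cut a path into pieces of length $j$ at each of the $j$ offsets. Subadditivity and the concavity of entropy give
\[
jF(\eta_n)\le(n-j+1)F(\eta_{n,j})+O(j^2).
\]
Along a subsequence of $n$, the $\eta_{n,j}$ converge for every $j$ to the marginals $\mu_j$ of an invariant lift $\mu$ of $\nu$. Since $F$ is upper semi-continuous, $P'+h(\nu)\le F(\mu_j)/j$. Letting $j\to\infty$ gives $P'\le P$.
\end{proof}

\section{Relative joinings}

An \emph{environment} is an ergodic invertible system $(\Omega,\theta,\PP)$ on a standard probability space, together with a factor map $y:\Omega\to(Y,\nu)$. Extensions of environments are always taken to be ergodic. A \emph{track} on $\Omega$ is a measurable map $x:\Omega\to X$ that intertwines $\theta$ with the shift and satisfies $\pi\circ x=y$. Its law is an ergodic lift of $\nu$, and it remains a track on every extension. Thus an ergodic relative joining is an environment with several tracks.

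For a track $x$ on an extension of $\Omega$, write $h(x\mid\Omega)=\lim\frac1nH(x_{[0,n)}\mid\Omega)$. If $x$ has law $\mu$, this is at most $h(\mu)-h(\nu)$. We will say that $x$ is \emph{free} over $\Omega$ if equality holds.

\begin{lemma}\label{free}
Let $\mu$ be an ergodic lift of $\nu$. On almost every ergodic component of the relatively independent joining $\PP\otimes_\nu\mu$, the second coordinate is a free track of law $\mu$. Any two free tracks $x,x'$ can be realized on a common extension of $\Omega$ in such a way that
\[
h(x,x'\mid\Omega)=h(x\mid\Omega)+h(x'\mid\Omega).
\]
\end{lemma}

\begin{proof}
Almost every component has margins $\PP$ and $\mu$, so its relative entropy is at most $h(\mu)-h(\nu)$. The average of these entropies is the relative entropy of $\PP\otimes_\nu\mu$, which equals $h(\mu)-h(\nu)$. Hence equality holds for almost every component. For the second statement, apply the same argument to the relatively independent joining over $\Omega$.
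\end{proof}

Let $x$ be a track. The smallest rank of the matrices $M_{x_{[a,b)}}$ is almost surely a constant $\rho$, which we call the \emph{rank} of $x$ and of its law. By ergodicity it is attained arbitrarily far to the left and to the right. Hence the subspace
\[
I_n(x)=\bigcap_{a<n}\C^dM_{x_{[a,n)}}
\]
has dimension $\rho$, and $M_{x_{[a,b)}}$ maps $I_a(x)$ bijectively onto $I_b(x)$. If $M_{x_{[a,b)}}$ has rank $\rho$, then its row space is $I_b(x)$. Note that $\chi_\alpha(\mu)>-\infty$ forces the rank of $\mu$ to be at least $r$.

\begin{definition}
Let $x,x'$ be tracks of the same rank on the same environment. A \emph{bridge} from $x$ to $x'$ over $[a,b)$ is a path $u$ with image $y_{[a,b)}$, leading from the vertex of $x$ at time $a$ to the vertex of $x'$ at time $b$, such that $I_a(x)M_u=I_b(x')$. We write $x\to x'$ if a bridge exists with positive probability. The tracks are \emph{linked} if $x\to x'$ and $x'\to x$.
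\end{definition}

Segments of $x$ are bridges from $x$ to itself, and bridges can be concatenated. If $x\to x'$, then by ergodicity bridges occur arbitrarily far in both directions. Prolonging them along $x$ and $x'$, we see that almost surely every time is the start of a bridge and the end of a bridge. In particular, the probability that there is a bridge over $[0,\ell)$ tends to one as $\ell\to\infty$, and the relation $\to$ is transitive.

For invertible matrices, tracks in the same transition class are linked. The next theorem replaces the class degree joining for general matrices. Its proof is the exterior algebra argument familiar from the set pair inequality \cite{Lo}.

\begin{theorem}\label{references}
For each $\rho$ there is an environment with $t\le q\binom d\rho$ tracks $x^1,\dots,x^t$ of rank $\rho$, such that every track of rank $\rho$ on every extension is linked to one of them.
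\end{theorem}

\begin{proof}
Let $x^1,\dots,x^t$ be pairwise unlinked tracks of rank $\rho$ on some environment. Number them so that $x^i\to x^j$ only if $i\le j$. At a typical point, choose $b$ such that all the matrices $M_{x^j_{[0,b)}}$ have rank $\rho$, and let $A_j$ be their $\rho$-th exterior powers. Let $v_i\in\wedge^\rho\C^d$ represent $I_0(x^i)$. Then $v_iA_i\ne0$.

Suppose that $i>j$ and that $x^i,x^j$ are at the same vertex at time $0$. Then $v_iA_j=0$, because otherwise $x^j_{[0,b)}$ would be a bridge from $x^i$ to $x^j$. So the vectors $v_i$ belonging to any one vertex are linearly independent, and $t\le q\binom d\rho$. A family with $t$ as large as possible, over all environments, has the required property.
\end{proof}

\section{Structure group}

Fix a track $x^*$ of rank $\rho\ge r$, and call a bridge from $x^*$ to itself a \emph{loop}.

A \emph{frame} for a track $x$ is a measurable $\rho\times d$ matrix $G$ whose rows form a basis of $I_0(x)$. Put $G_n=G\circ\theta^n$. Given frames $G,G'$ for $x,x'$, the \emph{matrix} of a bridge $u$ from $x$ to $x'$ over $[a,b)$ is the element $h_u\in\GL_\rho(\C)$ defined by
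\[
G_aM_u=h_uG'_b.
\]
Matrices multiply under concatenation.

Let $\tau$ be a representation of a group $H$ on a space $V$ of row vectors. We will say that $\mathcal U\subset H$ is \emph{$\tau$-transitive} if $\{v\tau(u):u\in\mathcal U\}$ spans $V$ for every $v\ne0$. This property is preserved when $\mathcal U$ is enlarged, or is multiplied on either side by an element of $H$.

\begin{theorem}\label{group}
After passing to an extension, there are a frame for $x^*$ and an algebraic subgroup $H\subset\GL_\rho(\C)$ with the following properties.
\begin{enumerate}
\item Almost surely, the matrices of all loops lie in $H$.
\item For every irreducible algebraic representation $\tau$ of $H$, almost surely the matrices of the loops over $[0,b)$ form a $\tau$-transitive set for all large $b$.
\end{enumerate}
\end{theorem}

\begin{proof}
Among all extensions, frames and algebraic groups satisfying (1), choose one for which $H$ has the least dimension and, subject to this, the fewest components. Let $\tau$ be irreducible on $V$, and put
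\[
p[a,b)=\min_{v\ne0}\ \dim\operatorname{span}\{v\tau(h_u):u\text{ a loop over }[a,b)\}.
\]
Loops can be prolonged along $x^*$ at both ends, so $p[a,b)$ does not decrease when the interval grows. Hence $\lim_{b\to\infty}p[0,b)$ does not increase under $\theta$, and is almost surely a constant $p\ge1$. No interval has a value larger than $p$. Since $\PP(p[0,b)=p)\to1$, for every $n$ we also have $p[a,n)=p$ for all sufficiently negative $a$. We must show that $p=\dim V$.

Let $\mathcal K(\omega)$ be the set of sequences $(U_n)_{n\in\mathbb Z}$ of $p$-dimensional subspaces of $V$ such that
\begin{equation}\label{invariant}
U_n\tau(h_u)=U_{n'}\quad\text{for all $n<n'$ and all loops $u$ over $[n,n')$}.
\end{equation}
We claim that this compact set is almost surely non-empty. Given $b>0$, choose $a$ with $p[a,-b)=p$, and choose $v$ attaining the minimum in $p[a,b)=p$. For $|n|\le b$, let $U_n$ be the span of the vectors $v\tau(h_u)$, where $u$ runs over the loops over $[a,n)$. Then $U_n\tau(h_u)\subset U_{n'}$ for every loop $u$ over $[n,n')\subset[-b,b)$, and
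\[
p\le\dim U_n\le\dim U_b=p.
\]
So \eqref{invariant} holds within $[-b,b]$, and the claim follows by compactness.

The graph of $\mathcal K$ is measurable, and the shift carries $\mathcal K(\omega)$ onto $\mathcal K(\theta\omega)$. By the Krylov--Bogolyubov theorem for random compact sets \cite[\S1.6]{Ar}, the graph carries an invariant measure with margin $\PP$. Pass to an ergodic component. On this extension we have a measurable subspace $U(\omega)$ such that $U_n=U(\theta^n\omega)$ satisfies \eqref{invariant}.

The $H$-orbit of $U(\omega)$ in the Grassmannian is $\theta$-invariant. Orbits of algebraic actions are locally closed, so by ergodicity this orbit is almost surely constant. We can therefore write $U(\omega)=U^0\tau(g(\omega))$, with $U^0$ fixed and $g:\Omega\to H$ measurable. (This is the cocycle reduction lemma of \cite{Zi}.) In the frame $gG$, the matrices of all loops lie in the stabilizer of $U^0$. By minimality this stabilizer is $H$. Since $\tau$ is irreducible, $U^0=V$.
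\end{proof}

Both properties persist on further extensions. They also pass to the tracks linked to $x^*$.

\begin{lemma}\label{frames}
Every track linked to $x^*$, on any extension, can be given a frame so that the following holds for any two such tracks $x,x'$, possibly equal. The matrices of all bridges from $x$ to $x'$ lie in $H$. For each irreducible $\tau$, the matrices of the bridges over $[0,\ell)$ form a $\tau$-transitive set with probability tending to one as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Let $G^*$ be the frame of $x^*$. Select measurably a bridge $e$ from $x^*$ to $x$ over some interval $[a,0)$, and put $G=G^*_aM_e$. Then the selected bridge ending at any given time has the identity as its matrix.

Let $u$ be a bridge from $x$ to $x'$. Let $e$ and $e'$ be the selected bridges into $x$ and $x'$ that end where $u$ begins and ends, respectively. Let $e''$ be a bridge from $x'$ to $x^*$ that begins where $u$ ends. Then $eue''$ and $e'e''$ are loops, and $h_u=h_{eue''}h_{e'e''}^{-1}\in H$.

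For the last statement, divide $[0,\ell)$ into thirds. Use a bridge from $x$ to $x^*$ on the first, all loops on the second, and a bridge from $x^*$ to $x'$ on the third.
\end{proof}

\section{Potentials on the structure group}

For $\rho\times\rho$ matrices, $\varphi^\alpha$ will be formed with the weights $\alpha^\rho=(\alpha_1,\dots,\alpha_\rho)$. We use the standard structure theory of complex reductive groups; see \cite{Kn}.

\begin{lemma}\label{reductive}
Let $H\subset\GL_\rho(\C)$ be an algebraic subgroup closed under conjugate transposition. There are a set $\Psi$ of at most $N(\alpha^\rho)$ continuous submultiplicative functions $H\to(0,\infty)$ and an irreducible algebraic representation $\tau$ of $H$ with the following properties.
\begin{enumerate}
\item $\varphi^\alpha=\max_{\psi\in\Psi}\psi$ on $H$.
\item If $\psi\in\Psi$ and $\mathcal U\subset H$ is finite and $\tau$-transitive, then for some $\delta>0$,
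\begin{equation}\label{connect}
\max_{u\in\mathcal U}\psi(h_1uh_2)\ge\delta\,\psi(h_1)\psi(h_2)\qquad\text{for all }h_1,h_2\in H.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The group $H$ is the complexification of the compact group $K$ of its unitary elements. Choose a maximal torus of $K$, which we may take to be diagonal. Let $T$ be its complexification and let $\fa\subset\mathbb R^\rho$ be $i$ times its Lie algebra. Choose a closed Weyl chamber $\fa^+$ for the identity component $H^\circ$. Then $H=K\exp(\fa^+)K$. Let $\mathcal W$ be the finite group through which the normalizer of $T$ in $H$ acts on $\fa$. Its elements have representatives in $K$. For a linear form $\gamma$ on $\fa$, put
\[
\psi_\gamma(ke^ak')=\max_{w\in\mathcal W}e^{\gamma(wa)}\qquad(k,k'\in K,\ a\in\fa).
\]

For a dominant integral form $\lambda$, let $\tau_\lambda$ be an irreducible representation of $H$ whose restriction to $H^\circ$ contains the module of highest weight $\lambda$. Choose coordinates in which $\tau_\lambda(K)$ is unitary. The restriction to $H^\circ$ is a sum of conjugates of that module. So the weights of $\tau_\lambda$ include $\mathcal W\lambda$ and lie in its convex hull, and therefore $\psi_\lambda(h)=\|\tau_\lambda(h)\|$. Positive multiples of integral forms are dense, and $\psi_\gamma$ depends only on $\mathcal W\gamma$. By taking powers and limits, every $\psi_\gamma$ is well defined, continuous and submultiplicative.

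Let $\Psi$ consist of the $\psi_\gamma$, where $\gamma$ runs over the rearrangements of $\alpha^\rho$, viewed as forms on $\fa$. The singular values of $ke^ak'$ are the exponentials of the entries of $a$, and they do not change when $a$ is replaced by $wa$. The rearrangement inequality gives (1).

For (2), choose a dominant integral $\lambda$ with trivial stabilizer in $\mathcal W$. This is possible because the dominant integral forms are not covered by finitely many proper subspaces. Put $\tau=\tau_\lambda$. Let $U^+$ and $U^-$ be the unipotent groups of the positive and negative roots, and let $Z$ be the centralizer of $T$ in $H$. Let $v\ne0$ be a column vector of weight $\lambda$ fixed by $U^+$. Then $v^*$ is fixed by $U^-$.

By the Bruhat decomposition, each $b\in H$ has the form $u^-nu^+$ with $u^\pm\in U^\pm$ and $n$ normalizing $T$. We have $v^*\tau(b)v=v^*\tau(n)v$, which vanishes unless $n$ fixes $\lambda$. Hence
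\[
O=\{b\in H:v^*\tau(b)v\ne0\}\subset U^-ZU^+.
\]
The set on the right is a union of translates of the big cell of $H^\circ$, lying in distinct components of $H$. Multiplication identifies it homeomorphically with $U^-\times Z\times U^+$.

Let $b=u^-zu^+$ range over a compact subset of $O$, and let $a_1,a_2\in\fa^+$. Then
\[
e^{a_1}be^{a_2}=(e^{a_1}u^-e^{-a_1}z)\,e^{a_1+a_2}\,(e^{-a_2}u^+e^{a_2}),
\]
and the two factors in parentheses stay in a compact subset of $H$. By submultiplicativity, there is $\delta>0$, depending only on $\gamma$ and the compact subset of $O$, such that
\begin{equation}\label{cell}
\psi_\gamma(e^{a_1}be^{a_2})\ge\delta e^{\gamma(a_1)+\gamma(a_2)}.
\end{equation}

Now let $\mathcal U$ be finite and $\tau$-transitive. The continuous function
\[
(k,k')\mapsto\max_{u\in\mathcal U}|v^*\tau(k'uk)v|
\]
is positive on $K\times K$. So there is a compact subset of $O$ that meets $k'\mathcal Uk$ for all $k,k'$. We may assume that $\gamma$ is dominant. We can then write $h_i=k_ie^{a_i}k_i'$ with $a_i\in\fa^+$ and $\psi_\gamma(h_i)=e^{\gamma(a_i)}$: first maximize $\gamma$ over the $\mathcal W$-orbit, then move into $\fa^+$ by the Weyl group of $H^\circ$, which does not decrease $\gamma$. Applying \eqref{cell} to a suitable $b=k_1'uk_2$ gives \eqref{connect}.
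\end{proof}

The group $H$ of Theorem~\ref{group} need not be reductive. After a constant change of frame, it is block upper triangular with irreducible diagonal blocks. Let $\bar h$ denote the block diagonal part of $h$. The image $\bar H$ of the homomorphism $h\mapsto\bar h$ acts completely reducibly, so it is reductive. After a further block diagonal change of frame, a maximal compact subgroup of $\bar H$ is unitary, and $\bar H$ is closed under conjugate transposition.

Apply Lemma~\ref{reductive} to $\bar H$, and regard $\Psi$ and $\tau$ as defined on $H$. Then $\tau$ is still irreducible and property (2) still holds. Since $\wedge^j\bar h$ is a block diagonal part of $\wedge^jh$, formula \eqref{wedge} gives
\begin{equation}\label{pinch}
\max_{\psi\in\Psi}\psi(h)=\varphi^\alpha(\bar h)\le\varphi^\alpha(h).
\end{equation}
We call a frame \emph{$R$-bounded} at time $n$ if the singular values of $G_n$ lie in $[1/R,R]$. If the frames at both ends of a bridge $u$ are $R$-bounded, then \eqref{pinch} yields
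\begin{equation}\label{compare}
\psi(h_u)\le R^{2(\alpha_1+\dots+\alpha_d)}\varphi^\alpha(M_u).
\end{equation}

\begin{lemma}\label{label}
Let $x$ be a track linked to $x^*$ whose law $\mu$ has $\chi_\alpha(\mu)>-\infty$. Let $A(a,b)\in H$ be the matrix of the bridge $x_{[a,b)}$. Then for some $\psi\in\Psi$,
\[
\frac1n\log\psi(A(0,n))\longrightarrow\chi_\alpha(\mu)\quad\text{in probability}.
\]
\end{lemma}

\begin{proof}
Write the frame of $x$ as $G=D\tilde G$, where $\tilde G$ has orthonormal rows and $D$ is upper triangular. The cocycle $\tilde A(a,b)=D_a^{-1}A(a,b)D_b$ is block upper triangular. It is the restriction of $M_{x_{[a,b)}}$ to $I_a(x)$ in orthonormal bases, so its one-step matrices are bounded. If $M_{x_{[0,b)}}$ has rank $\rho$ and $n>b$, then
\[
\varphi^\alpha(\tilde A(0,n))\le\varphi^\alpha(M_{x_{[0,n)}})\le\varphi^\alpha(M_{x_{[0,b)}})\,\varphi^\alpha(\tilde A(b,n)).
\]
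Hence $\log\varphi^\alpha(\tilde A(0,n))$ has growth rate $\chi_\alpha(\mu)$.

The block diagonal part of $\tilde A$ has the same rate. Its rate is no larger, by the inequality in \eqref{pinch}, which holds for all block triangular matrices. For the converse, conjugate $\tilde A$ by constant block scalar matrices. This preserves the rate and brings the one-step matrices uniformly close to their block diagonal parts. The rate is an infimum of integrals, so it is upper semi-continuous under this approximation.

The sequence $D_n$ is stationary, so the factors $D_0$ and $D_n$ do not affect convergence in probability. Thus $\frac1n\log\max_\psi\psi(A(0,n))$ tends to $\chi_\alpha(\mu)$ in probability.

It remains to see that each $\frac1n\log\psi(A(0,n))$ tends in probability to a constant in $[-\infty,\infty)$. Induce on the set where the frame is $R$-bounded. By \eqref{compare} and Kac's lemma, the induced subadditive cocycle has integrable positive part. Kingman's theorem gives almost sure convergence to a constant along the return times. This constant does not depend on $R$, since the inducing sets are nested. Their measures tend to one as $R\to\infty$, which proves the claim.
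\end{proof}

\section{Crossing}

We keep the environment $\Omega$, the track $x^*$ and the set $\Psi$ of the previous two sections, and we assume $P>-\infty$.

\begin{theorem}\label{crossing}
At most $N(\alpha^\rho)$ relative equilibrium states are laws of tracks that are free over $\Omega$ and linked to $x^*$.
\end{theorem}

\begin{proof}
Otherwise there are two such tracks $x,x'$, with distinct laws $\mu,\mu'$, for which Lemma~\ref{label} holds with the same $\psi$. Realize them on a common extension as in Lemma~\ref{free}, and put
\[
h_0=h(x,x'\mid\Omega)=h(\mu)+h(\mu')-2h(\nu).
\]
Let $A,A'$ be their cocycles. We will show that $Z_n$ grows too fast.

\emph{Windows.} Call an interval of length $\ell$ a \emph{good window} if the following two conditions hold:
\begin{itemize}
\item the frames of $x$ and $x'$ are $R$-bounded at both ends;
\item the matrices of the bridges from $x$ to $x'$ over the interval satisfy \eqref{connect} with constant $\delta$, and so do those of the bridges from $x'$ to $x$.
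\end{itemize}
By Lemmas~\ref{frames} and~\ref{reductive}, we can fix $\ell$, and then $R$ and $\delta$, so that a given interval is a good window with probability at least $0.99$. Below, $C$ denotes constants that may depend on these choices, but not on the parameters $k,L,\varepsilon,J$ introduced next.

\emph{Blocks.} Divide time into \emph{cells} of length $L>\ell$. The first $\ell$ places of a cell form its window, and the rest form its \emph{body}. Choose a word $v$ with $\mu[v]\ne\mu'[v]$. A path has \emph{type} $\mu$ on a body if its frequency of $v$ there is closer to $\mu[v]$ than to $\mu'[v]$. Otherwise it has type $\mu'$.

Group the cells into \emph{blocks} of $k$ cells each. A block is \emph{good} if at least half of its windows are good, $x$ has type $\mu$ on all its bodies, and $x'$ has type $\mu'$ on all its bodies. Given $k$, Markov's inequality and the ergodic theorem allow us to choose $L$ so that a block is good with probability at least $0.97$.

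\emph{Typical pairs.} Let $\varepsilon>0$ and $n=JkL$, with $J$ even and large. With probability at least $3/4$, all of the following hold.
\begin{enumerate}
\item At least $J/2$ of the $J$ blocks in $[0,n)$ are good.
\item Both frames are $R$-bounded at times $0$ and $n$.
\item $\log\psi(A(0,n))+S_nf(x)\ge n(\chi_\alpha(\mu)+\int f\,d\mu-\varepsilon)$, and likewise for $x'$.
\item The conditional probability of the pair $(x_{[0,n)},x'_{[0,n)})$ given $\omega\in\Omega$ is at most $e^{-n(h_0-\varepsilon)}$.
\end{enumerate}
Indeed, (1) fails with probability at most $0.06$, and (2) with probability at most $0.02$. The probabilities of (3) and (4) tend to one, by Lemma~\ref{label}, the ergodic theorem and the relative Shannon--McMillan--Breiman theorem \cite{Bo}.

Hence, for $\omega$ in a set of measure at least $1/2$, conditions (1)--(4) hold with conditional probability at least $1/2$. Fix such an $\omega$. By (4), the points over $\omega$ satisfying these conditions give at least $\frac12e^{n(h_0-\varepsilon)}$ distinct pairs $(x_{[0,n)},x'_{[0,n)})$. Select one point for each pair.

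\emph{The crossed paths.} For each selected point, choose one good window in each of its first $J/2$ good blocks. There are at least $(k/2)^{J/2}$ ways to do so. Removing these windows cuts $x_{[0,n)}$ and $x'_{[0,n)}$ into pieces.

Let $w$ follow $x$ up to the first chosen window, cross to $x'$ along a bridge, follow $x'$ up to the next chosen window, cross back, and so on. Let $w'$ start on $x'$ and do the opposite. Both paths have image $y_{[0,n)}$, and together they use every piece once. Choose the bridges from left to right by \eqref{connect}, with $h_1$ the matrix of the path built so far and $h_2$ that of the next piece. If $\Pi$ is the product of the values of $\psi$ on all the pieces, then
\[
\psi(h_w)\psi(h_{w'})\ge\delta^J\Pi.
\]
On the other hand, submultiplicativity and \eqref{compare}, applied to the removed windows, give
\[
\psi(A(0,n))\,\psi(A'(0,n))\le C^J\Pi.
\]
By the Bowen property, the crossings change the total Birkhoff sum of $f$ by at most $CJ$. Using (2), (3) and \eqref{compare}, and the fact that $\mu$ and $\mu'$ both attain $P$, we obtain
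\begin{equation}\label{weight}
\Phi(w)\Phi(w')\ge C^{-J}e^{n(2P-h_0-2\varepsilon)}.
\end{equation}

\emph{Counting.} Suppose we know $(w,w')$ and the set of blocks in which a crossing took place. There are at most $2^J$ possibilities for this set. It tells us which track $w$ follows on entering each of those blocks. These blocks are good, so the chosen window is in the first cell on whose body $w$ has the type of the other track. We therefore know all the chosen windows, and we know $x_{[0,n)}$ and $x'_{[0,n)}$ outside them. There are at most $|\mathcal E|^{\ell J}$ ways to fill in the rest.

So each pair $(w,w')$ arises from at most $C^J$ choices of a selected point and its windows. Summing \eqref{weight} over the distinct pairs gives
\begin{equation}\label{gain}
Z_n(y(\omega))^2\ge\tfrac12\,(k/2)^{J/2}\,C^{-J}e^{n(2P-3\varepsilon)}.
\end{equation}

Choose $k$ with $(k/2)^{1/2}\ge e^2C$, then $L$ as above, and then $\varepsilon=1/(3kL)$. For all large even $J$, inequality \eqref{gain} says that
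\[
\frac1n\log Z_n(y)\ge P+\frac1{2kL}-\frac{\log2}{2n}
\]
on a set of $\nu$-measure at least $1/2$. This contradicts Lemma~\ref{vp}.
\end{proof}

\section{Multiplicity}

We now count over all the reference tracks.

\begin{proof}[Proof of the bounds in Theorem~\ref{main}]
(1) Take a class degree joining as the environment. It carries tracks $x^1,\dots,x^c$ of rank $d$, one in each transition class. Apply Theorem~\ref{group} to each in turn, and let $(\Omega,\theta,\PP)$ be the resulting extension.

Let $\mu$ be an ergodic relative equilibrium state. The set of indices $i$ for which $\mu_{y(\omega)}$ charges the class of $x^i(\omega)$ is $\theta$-invariant. It is therefore almost surely a fixed set $E(\mu)$, which has $m_\pi(\mu)$ elements by Theorem~\ref{classes}.

For $i\in E(\mu)$, the invariant event that $x$ lies in the class of $x^i$ has positive measure under $\PP\otimes_\nu\mu$. By Lemma~\ref{free}, some ergodic component gives a free track of law $\mu$ linked to $x^i$. By Theorem~\ref{crossing}, each $i$ belongs to $E(\mu)$ for at most $N(\alpha)$ measures $\mu$. Summing over $i$ proves the inequality.

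(2) Every ergodic relative equilibrium state has some rank $\rho\ge r$. For each $\rho$, take the tracks of Theorem~\ref{references} and apply Theorem~\ref{group} to each in turn. By Lemma~\ref{free}, every state of rank $\rho$ is the law of a free track, and this track is linked to one of the reference tracks. Theorem~\ref{crossing} bounds the total number of states by
\[
q\sum_{\rho=r}^d\binom d\rho N(\alpha^\rho)
=qN(\alpha^r)\sum_{\rho=r}^d\binom d\rho\binom\rho r
=2^{d-r}q\,N(\alpha).\qedhere
\]
\end{proof}

A one-track version of the crossing argument controls the support.

\begin{proof}[Proof of Theorem~\ref{support}]
It suffices to consider an ergodic relative equilibrium state $\mu$. Suppose that $\mu[v]=0$ for some path $v$. As in the previous proof, $\mu$ is the law of a free track $x$ linked to a reference track $x^*$. Let $\psi$ be given by Lemma~\ref{label}.

Almost every $y$ has a dense forward orbit. By Theorem~\ref{ahj}, the class of $x^*$ contains a point in which $v$ occurs arbitrarily late. Passing from $x^*$ to that point and back shows that, almost surely, there is a loop over $[0,b)$ containing $v$ for all large $b$. Insert such a loop into the construction of Lemma~\ref{frames}. With probability tending to one, the bridges from $x$ to itself over $[0,\ell)$ that contain $v$ then have a $\tau$-transitive set of matrices.

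Now repeat the proof of Theorem~\ref{crossing} with the single track $x$. Call a window good if the frame is $R$-bounded at its ends and the bridges containing $v$ satisfy \eqref{connect}. Call a block good if at least half of its windows are good. In each of $J/2$ good blocks, replace one good window of $x$ by such a bridge. Since $v$ does not occur in $x$, the chosen windows are exactly the windows of the new path that contain $v$. The same count gives
\[
Z_n(y)\ge\tfrac12(k/2)^{J/2}C^{-J}e^{n(P-2\varepsilon)}
\]
on a set of measure at least $1/2$. For large $k$ and small $\varepsilon$, this contradicts Lemma~\ref{vp}.
\end{proof}

\section{Examples}

The first example completes the proof of Theorem~\ref{main}. It combines the difference code studied in \cite{Yoo} with the usual diagonal example.

\begin{example}\label{sharp}
Let $c\ge1$. Take a graph with vertex set $\mathbb Z/c\mathbb Z$ and edges $(a,a',i)$ from $a$ to $a'$, for $1\le i\le d$. Let $\pi(a,a',i)=a'-a$. Then $X$ is the product of the full $c$ shift and the full $d$ shift. Over every $y$ there are exactly $c$ transition classes, determined by the vertex at time $0$.

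Let $\beta$ be a Bernoulli measure on the full $c$ shift with distinct positive weights, and let $\nu$ be its image. Adding a constant to all the vertices gives $c$ distinct Bernoulli measures with image $\nu$.

Let $f=0$, and let $M_{(a,a',i)}$ be the diagonal matrix with $2$ in position $i$ and $1$ elsewhere. If an ergodic lift $\mu$ gives frequency $p_i$ to the index $i$, then
\[
h(\mu)-h(\nu)+\chi_\alpha(\mu)\le\max_\gamma\sum_ip_i(\gamma_i\log2-\log p_i)\le\log\sum_i2^{\alpha_i},
\]
where $\gamma$ runs over the rearrangements of $\alpha$. Equality holds for the product of any of the $c$ measures above with the Bernoulli measure whose weights are proportional to $2^{\gamma_i}$. These are $cN(\alpha)$ distinct ergodic relative equilibrium states.
\end{example}

\begin{example}
Let $X$ be a full shift and let $Y$ be a point, so that $q=c_{\pi,\nu}=1$. For the weights of $\varphi^s$ with non-integer $s$, we have $r=\lceil s\rceil$ and
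\[
N(\alpha)=\frac{d!}{\lfloor s\rfloor!\,(d-\lfloor s\rfloor-1)!}=(d-\lfloor s\rfloor)\binom d{\lfloor s\rfloor}.
\]
Theorem~\ref{main}, together with Example~\ref{sharp} for $c=1$, proves Corollary~\ref{falconer}. For $d=4$ and $1<s<2$, for instance, the exact maximum is $12$, while the bound of \cite{BM} is $24$.
\end{example}

\begin{example}
Suppose we are given finitely many affine iterated function systems with invertible linear parts, and that the system used at each step is chosen by an ergodic process $\nu$. Take one vertex, one edge for each affine map, and let $\pi$ record the system to which the map belongs. The class degree is one. So, whatever the process, $\varphi^s$ has at most $(d-\lfloor s\rfloor)\binom d{\lfloor s\rfloor}$ ergodic equilibrium states relative to it for non-integer $0<s<d$.

If $\nu$ has full support, then so do all these states, by Theorem~\ref{support}. Deleting a map from a system that has at least two maps therefore strictly lowers the relative pressure. Otherwise, a relative equilibrium state of the smaller family would be one for the original family without having full support.
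\end{example}

\end{document}
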